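# The Optimal Sample Complexity of Stackelberg Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many best responses a leader must observe to learn an optimal commitment in a Stackelberg game. Let the leader have $m$ actions, and let the follower have $n$ actions and $L$-bit payoffs. We give a deterministic algorithm using at most $\Phi+50mnL$ samples, where $\Phi+1$ is the number of facets of the $m$-dimensional cyclic polytope with $m+n-1$ vertices. For $n\ge3$ and $L\ge 8\min\{m,n\}\log(m+n)$, we prove that the sample complexity is
$$\Theta\left(mnL+\binom{n-1+\lfloor m/2\rfloor}{n-1}\right),$$
with absolute constants, even for randomized algorithms. For deterministic algorithms, the coefficient $1$ of $\Phi$ is optimal as well.

## 1 Introduction

In a *Stackelberg game* (SG), a leader announces a mixed strategy and a follower answers with a best response. When all payoffs are known, an optimal commitment can be computed by linear programming (Conitzer and Sandholm, 2006). In applications, however, the leader often sees only what the follower does. This raises the question of how many observed responses, or *samples*, are needed to find an optimal commitment.

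The question goes back to Letchford et al. (2009). Peng et al. (2019) obtained a polynomial dependence on the payoff precision $L$ under non-degeneracy and tie-breaking assumptions. They also showed that an exponential dependence on the number of actions cannot be avoided. Bacchiocchi et al. (2025) removed those assumptions and accounted for the precision of the leader's strategies. Their randomized algorithm succeeds with probability $1-\zeta$ using
$$\widetilde O\left(n^2\left(m^7L\log(1/\zeta)+\binom{m+n}{m}\right)\right)\tag{1}$$
samples. To our knowledge this is the best bound for general SGs, and it is the one used in recent work on Bayesian SGs (Bollini et al., 2026).

In this paper, we replace (1) with the optimal bound. Define
$$\Phi=\Phi(m,n):=\binom{n-1+\lfloor m/2\rfloor}{n-1}+\binom{n-1+\lfloor (m-1)/2\rfloor}{n-1}-1 .$$
We give a deterministic algorithm that uses at most $\Phi+50mnL$ samples for all $m,n,L$ (Theorem 1). We then prove that $\Phi-1$ samples are necessary for deterministic algorithms, and that $\Omega(\Phi+mnL)$ are necessary for randomized ones (Theorems 2 and 3). The table compares the bounds for constant $\zeta$.

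| Regime | Bound (1) | Optimal bound |
|---|---|---|
| $m$ fixed | $\widetilde O(n^2L+n^{m+2})$ | $\Theta(nL+n^{\lfloor m/2\rfloor})$ |
| $n\geq 3$ fixed | $\widetilde O(m^7L+m^n)$ | $\Theta(mL+m^{n-1})$ |
| $m=n$, $L$ polynomial | $4^{n+o(n)}$ | $(3\sqrt3/2)^{n+o(n)}$ |

One subroutine of the algorithm takes exponential time. Replacing it gives an algorithm that runs in polynomial time, and still has optimal sample complexity up to a constant, whenever $m$ or $n$ is fixed (Theorem 5).

The matching lower bounds need $L\ge8\min\{m,n\}\log(m+n)$. For $L$ of order $\log(m+n)$ we match the term $\Phi$ only up to a factor $\Phi^\epsilon$ (Theorem 4). We do not determine the dependence on $L$ when $n=2$.

## 2 Preliminaries

Let $m,n\ge2$, $\kappa:=\min\{m,n\}$ and $[n]:=\{1,\dots,n\}$. Logarithms are in base two. Each follower's action $j\in[n]$ has a vector $u_j\in[0,1]^m$ of follower's payoffs and a vector $\ell_j\in[0,1]^m$ of leader's payoffs, both rational. Given a commitment $x$ in the simplex $\Delta_m$, the follower plays an action $j$ maximizing $u_j\cdot x$, breaking ties in favor of the leader. Remaining ties are arbitrary. A commitment is *optimal* if it maximizes the resulting utility $\ell_j\cdot x$.

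We identify a nonzero $x\in\mathbb R^m_+$ with the strategy $x/\|x\|_1$. For $j\in T\subseteq[n]$, let
$$\mathcal P_j^T:=\{x\in\mathbb R^m_+ : (u_j-u_k)\cdot x\ge0\ \text{ for all } k\in T\}.$$
The *best-response region* of $j$ is the cone $\mathcal P_j:=\mathcal P_j^{[n]}$. A *vertex* of such a cone is an extreme ray, represented by its primitive integer vector.

As in the main theorem of Bacchiocchi et al. (2025), we assume that the vectors $u_j$ are distinct. Appendix D treats equivalent actions. Regions may be empty, have zero volume, or meet degenerately.

**Learning in Stackelberg games.** The leader knows $m$, $n$, $L$ and the vectors $\ell_j$. A sample is a call to $\texttt{Oracle}(x)$, which returns the follower's action. An algorithm *learns with $N$ samples and error $\zeta$* if, in every game with these parameters, with probability at least $1-\zeta$ it outputs an optimal commitment after at most $N$ samples.

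**On the representation of numbers.** Each follower's payoff is a fraction whose numerator and denominator together take at most $L$ bits. Call $w\in\mathbb Q^m$ *admissible* if $\|w\|_\infty=1$ and each entry has denominator at most $2^{4L}$. There are at most $2^{m(8L+2)}$ admissible vectors. They include the unit vectors $e_i$ and the normals
$$w_{jk}:=(u_j-u_k)/\|u_j-u_k\|_\infty .$$

A positive integer vector $x$ is *generic* if $w\cdot x\ne0$ for every admissible $w$. A generic $x$ has a unique best response $j$ and lies in the interior of $\mathcal P_j$. We then call $x$ an *anchor* of $j$.

For integer vectors $x,d$, define $x\triangleleft d:=(2^{4mL}\|d\|_1+1)\,x+d$. If $w$ is admissible, then $w\cdot x$ is a fraction with denominator at most $2^{4mL}$. Hence
$$\operatorname{sign}\big(w\cdot(x\triangleleft d)\big)=\begin{cases}\operatorname{sign}(w\cdot x)&\text{if } w\cdot x\ne0,\\ \operatorname{sign}(w\cdot d)&\text{otherwise.}\end{cases}\tag{2}$$
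The *size* of an integer vector $x$ is $\log(1+\|x\|_\infty)$. We put $B:=(m+\kappa^2)L$.

**On polytopes.** We use two classical facts (see Ziegler, 1995).

- *Upper Bound Theorem* (McMullen, 1970), in dual form: an $m$-dimensional polytope with at most $m+n-1$ facets has at most $\Phi+1$ vertices.
- The *cyclic polytope*, the convex hull of $m+n-1$ distinct points of the curve $(t,t^2,\dots,t^m)$, has all these points as vertices and has exactly $\Phi+1$ facets.

Note that $\Phi\ge\max\{m,n\}$, and that $\Phi$ lies between $\binom{n-1+\lfloor m/2\rfloor}{n-1}$ and twice this number.

## 3 State of the art of learning in Stackelberg games

### 3.1 The algorithm by Bacchiocchi et al. (2025)

This algorithm learns one region at a time. It keeps an overestimate $\mathcal U_j\supseteq\mathcal P_j$ and tests each vertex of $\mathcal U_j$ by querying a point slightly displaced towards the interior. A failed test triggers the computation of a separating hyperplane, after which the tests restart. When all tests succeed, $\mathcal U_j=\mathcal P_j$ and the action is *closed*. We keep this scheme, including the displaced query.

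### 3.2 Where samples are lost

The distance between (1) and the optimum has four sources.

1. Up to order $n^2$ hyperplanes are computed, although they all derive from $n$ payoff vectors.
2. Vertices are tested repeatedly and counted region by region, although they all lie on one polytope.
3. Vertices are tested even after all $n$ actions have been discovered.
4. Each hyperplane is interpolated through points of high precision, although it is described by $O(mL)$ bits.

## 4 Learning an optimal commitment in SGs

Our algorithm records what it learns as linear equations on the follower's payoffs, and it skips every measurement that these equations already imply. This addresses the first two losses. A second phase addresses the third, and a new hyperplane procedure addresses the fourth.

Section 4.1 gives the main procedure, and Sections 4.2–4.4 give its subroutines. The proofs are in Appendix B.

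### 4.1 Learn-Commitment

The algorithm maintains three objects:

- a set $T$ of *known* actions, with an anchor $q_j$ for each $j\in T$;
- a set $\mathcal C\subseteq T$ of closed actions;
- a linear space $\mathcal W$ of tuples $Y=(y_1,\dots,y_n)\in(\mathbb R^m)^n$ that contains $(u_1,\dots,u_n)$.

Let $\mathcal W_{jk}:=\{y_j-y_k: Y\in\mathcal W\}$. This space contains $u_j-u_k\neq0$. Two known actions $j\ne k$ form a *resolved* pair if $\dim\mathcal W_{jk}=1$. In that case the algorithm knows $w_{jk}$, because its sign is fixed by $w_{jk}\cdot q_j>0$. For $j\in T$, define
$$\mathcal U_j:=\{x\in\mathbb R^m_+: w_{jk}\cdot x\ge0\text{ for all $k$ such that }\{j,k\}\text{ is resolved}\}.$$
This cone only shrinks over time, and $\mathcal P_j\subseteq\mathcal P_j^T\subseteq\mathcal U_j$.

The operation $\texttt{Cut}(j,p)$ takes a generic $p\in\mathcal U_j\setminus\mathcal P_j$. It calls $\texttt{Find-Hyperplane}(j,q_j,p)$, which returns an action $k$, an anchor of $k$, and $w=w_{jk}$ with $w\cdot p<0$. It then imposes the constraint $y_j-y_k\in\mathbb Rw$ on $\mathcal W$. If $k\notin T$, it adds $k$ to $T$ and stores the anchor.

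**Algorithm 1** (Learn-Commitment)

```
 1  T ← ∅;  C ← ∅;  W ← (R^m)^n
    Phase I (jump to line 12 as soon as T = [n])
 2  repeat
 3      q ← a generic point outside all U_i with i ∈ C
 4      j ← Oracle(q);  T ← T ∪ {j};  q_j ← q
 5      while U_j has a vertex v not yet certified for j:
 6          r ← Oracle(v), reusing the answer if v was queried before
 7          if y_j·v = y_r·v for all Y ∈ W:  certify v for j
 8          else if Oracle(v ◁ q_j) = j:
                certify v for j;  impose y_j·v = y_r·v on W
 9          else:  Cut(j, v ◁ q_j)
10      C ← C ∪ {j}
11  until C = T;  return the best strategy queried at line 6
    Phase II
12  while the interiors of U_j and U_k meet for some j ≠ k:
13      p ← a generic point in both interiors
14      Cut(i, p) for an i ∈ {j,k} different from Oracle(p)
15  return a maximizer of ℓ_j·x over j ∈ [n] and x ∈ U_j ∩ Δ_m
```

The vertex tests of Phase I search for unknown actions. Once all actions are known, it suffices to remove overlaps between the overestimates, as in Letchford et al. (2009) and Peng et al. (2019). Vertices are therefore tested only while $|T|\le n-1$, and the following lemma counts them.

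**Lemma 1.** *For arbitrary real payoff vectors and $1\le|T|\le n-1$, the cones $\mathcal P_j^T$, $j\in T$, have at most $\Phi$ distinct vertices in total.*

The next lemma bounds the number of hyperplanes that must be measured. It is the dimension count familiar from parallel redrawings in rigidity theory (Whiteley, 1996).

**Lemma 2.** *Consider a sequence of constraints on $(\mathbb R^m)^n$, each of the form $y_j-y_k\in\mathbb Rw$ with $w\neq0$. If none is implied by the preceding ones, the sequence has length at most $2n-2$.*

Together with the guarantees of the subroutines, these lemmas give the main result.

**Theorem 1.** *Algorithm 1 is deterministic and returns an optimal commitment after at most $\Phi+50mnL$ samples. Every queried strategy has bit-complexity $O(B)$.*

### 4.2 Find-Hyperplane

The procedure first finds a boundary point $z$ of $\mathcal P_j$ that lies on only one hyperplane with an admissible normal $w$. Near $z$, one sample compares $w\cdot d$ with zero for any chosen direction $d$. The entries of $w$ can then be read off bit by bit.

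**Algorithm 2** (Find-Hyperplane). The input is $j$, an anchor $q$ of $j$, and a generic $p\notin\mathcal P_j$.

1. Let $(p',q')\gets\texttt{Perturb}(p,q)$ and $t^*\gets\texttt{Binary-Search}(j,p',q')$. Let $z$ be the primitive integer vector on the ray through $p'+t^*q'$.
2. To *test* an integer vector $d$, query $z\triangleleft d$. Conclude $w\cdot d\ge0$ if the answer is $j$, and $w\cdot d\le0$ otherwise.
3. With $m$ tests, find signs $s_i\in\{\pm1\}$ such that $s_iw_i\ge0$.
4. With $m-1$ tests of vectors $s_ie_i-s_{i'}e_{i'}$, find an index $i_0$ maximizing $|w_i|$.
5. For each $i\ne i_0$, locate $|w_i|\in[0,1]$ by $8L+1$ bisection steps, testing positive integer multiples of $s_ie_i-\theta s_{i_0}e_{i_0}$. Round to the fraction with denominator at most $2^{4L}$ in the final interval.
6. Let $\hat q\gets z\triangleleft(-q')$ and $k\gets\texttt{Oracle}(\hat q)$. Return $k$, $\hat q$ and $w$.

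**Lemma 3.** *Algorithm 2 returns an action $k\ne j$, an anchor $\hat q$ of $k$, and $w=w_{jk}$ with $w\cdot p<0$. It uses at most $m(16L+5)$ samples. If $p$ and $q$ have size $O(B)$, then so do $\hat q$ and integer representatives of all queries.*

### 4.3 Binary-Search

This procedure computes $t^*:=\min\{t\ge0: p'+tq'\in\mathcal P_j\}$. We give two implementations. The cost of the first does not depend on the precision of the endpoints.

- *List search* sorts the positive numbers of the form $-(w\cdot p')/(w\cdot q')$, with $w$ admissible, and performs binary search on this list.
- *Bisection* halves an interval containing $t^*$ and then rounds by continued fractions.

Algorithm 1 uses list search, and Appendix C uses bisection.

**Lemma 4.** *Let $q'$ be an anchor of $j$ and let $p'\notin\mathcal P_j$ be generic. List search finds $t^*$ with at most $m(8L+2)$ samples. If $p'$ and $q'$ have size $O(B)$, bisection finds $t^*$ in polynomial time with $O(B)$ samples.*

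### 4.4 Generic-Point and Perturb

Explicit perturbations replace the random sampling of earlier algorithms. Neither of the following procedures uses any sample.

**Lemma 5** (Generic-Point). *Let $w^1,\dots,w^s$ be admissible, with $s\le2n$, and let $K:=\{x\geq 0: w^i\cdot x\ge0\text{ for all }i\}$. The vertices of $K$ have size $O(B)$. If $K$ has nonempty interior, a generic point of $K$ of size $O(B)$ can be computed in polynomial time.*

**Lemma 6** (Perturb). *Given generic $p,q$, one can compute in polynomial time generic $p',q'$, larger in size by $O(mL)$, with the following properties.*

1. *For every admissible $w$, the sign of $w\cdot p'$ is that of $w\cdot p$, and the sign of $w\cdot q'$ is that of $w\cdot q$.*
2. *No point $p'+tq'$ is orthogonal to two non-parallel admissible vectors.*

## 5 Lower bounds

Our hard instances hide the only action that is valuable to the leader at one vertex of the partition induced by the other actions. This follows the spirit of the lower bound of Peng et al. (2019). We need partitions with as many vertices as possible, and partitions whose vertices are as hard to locate as possible, in both cases with short payoffs.

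For the first purpose we use the signed Hilbert matrix $\big((-1)^i/(i+j-1)\big)$, which attains the bound of Lemma 1.

**Theorem 2.** *Let $L\ge4\kappa\log(m+n)$. Learning with error $\zeta$ requires $N\ge(1-\zeta)\Phi-1$ samples. In particular, deterministic algorithms require $\Phi-1$ samples.*

For the second purpose we use hyperplanes that do not cross inside the simplex, so that each sample reveals at most one bit.

**Theorem 3.** *Let $n\ge3$ and $L\ge16\log n$. Learning with error $\zeta\le1/2$ requires*
$$N\ge\tfrac18(m-1)(n-2)\lfloor L/4\rfloor-\tfrac32 .$$

**Corollary.** *For $n\ge3$, $L\ge8\kappa\log(m+n)$ and $0\le\zeta\le1/2$, the sample complexity is $\Theta(\Phi+mnL)$, with absolute constants.*

Indeed, $\Phi\geq3$, so Theorem 2 gives $N\ge\Phi/6$ and hence $N\geq1$. This absorbs the additive constant in Theorem 3, and Theorem 1 gives the upper bound.

Finally, logarithmic precision already suffices to obtain almost the right exponent.

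**Theorem 4.** *For every $\epsilon\in(0,1)$ there is a constant $C$ such that, if $L\ge C\log(m+n)$, learning with error $\zeta$ requires $N\ge(1-\zeta)(\Phi/2)^{1-\epsilon}-1$ samples.*

# Appendix

Appendix A discusses related works, and Appendix B contains the omitted proofs. Appendix C studies the running time, and Appendix D treats equivalent follower's actions.

## A Related Works

**Learning in Stackelberg games.** The closest works are those discussed in Sections 1 and 3. Goldberg and Marmolejo-Cossío (2018) learn convex partitions approximately, with polynomially many queries when the dimension or the number of regions is constant. Security games have additional structure, which allows polynomial sample complexity (Blum et al., 2014; Peng et al., 2019; Haghtalab et al., 2022).

**Polytopes in learning and games.** Verifying a conjectured polytope at its vertices is a standard idea in geometric probing (Dobkin et al., 1990). Best-response polytopes dual to cyclic polytopes were used by von Stengel (1999) and Savani and von Stengel (2006) to study Nash equilibria. We use a realization with short entries, which allows an extra action of low precision at every vertex.

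## B Omitted Proofs

### B.1 Proofs for Learn-Commitment

**Proof of Lemma 1.** Adding a common constant to all payoffs does not change the cones, so assume the payoffs are positive. Then
$$Q:=\{x\ge0: u_k\cdot x\le1\text{ for all }k\in T\}$$
is an $m$-dimensional polytope with at most $m+n-1$ facets. Its face $Q\cap\{u_j\cdot x=1\}$ is a cross-section of $\mathcal P_j^T$, and every nonzero vertex of $Q$ lies on such a face. Thus the vertices of the cones correspond bijectively to the nonzero vertices of $Q$. The origin is also a vertex of $Q$, so the Upper Bound Theorem gives the claim. ∎

**Proof of Lemma 2.** View each constraint as an edge $jk$ of a multigraph on $[n]$, and let $c$ be the final number of components. Translating all vectors $y_j$ of one component by a common vector preserves the constraints imposed so far.

It follows that each of the $n-c$ edges that join two components lowers the dimension of the solution space by exactly $m-1$. It also follows that the final dimension is at least $mc$. Each of the $e$ other edges lowers the dimension by at least one. Therefore
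$$mn-(n-c)(m-1)-e\ge mc,$$
which gives $e\le n-c$. The total number of edges is at most $2(n-c)\le 2n-2$. ∎

**Proof of Theorem 1.**

*Invariants.* We check that the true payoffs stay in $\mathcal W$, that every vertex certified for $j$ lies in $\mathcal P_j$, and that every call to $\texttt{Cut}$ has a valid input.

At line 7 we have $u_j\cdot v=u_r\cdot v$, and $r$ is a best response at $v$. Hence $v\in\mathcal P_j$.

The point $v\triangleleft q_j$ is generic by (2), and it belongs to $\mathcal U_j$. If its response is $j$, then (2) gives $v\in\mathcal P_j$, so the equation imposed at line 8 is true. Otherwise the point lies outside $\mathcal P_j$, as line 9 requires. Likewise, the generic point $p$ at line 14 lies in $\mathcal U_i\setminus\mathcal P_i$. By Lemma 3, each cut imposes a true constraint.

When $j$ is closed, all vertices of $\mathcal U_j$ lie in $\mathcal P_j$. Hence $\mathcal U_j=\mathcal P_j$ from then on.

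*Choice of points and precision.* If $\mathcal C=\varnothing$, line 3 applies Lemma 5 with no constraints. Otherwise there is some $k\in T\setminus\mathcal C$, and its anchor lies outside all closed regions. For each $i\in\mathcal C$, choose an inequality of $\mathcal U_i$ violated by $q_k$, and apply Lemma 5 to the reversed inequalities. This gives a point $q$ of size $O(B)$ whose response is not closed. Line 13 applies Lemma 5 directly.

In Phase I, cuts use only anchors obtained at line 3. So all inputs to Algorithm 2, and all anchors it returns, have size $O(B)$. Phase II stores no new anchors. Thus sizes do not accumulate, and all queries have bit-complexity $O(B)$.

*Number of cuts.* Suppose $\texttt{Cut}(j,p)$ returns $k$. Since $p\in\mathcal U_j$ and $w_{jk}\cdot p<0$, the pair $\{j,k\}$ was not resolved. So either $k$ was unknown and appeared in no earlier cut, or $\dim\mathcal W_{jk}\ge2$. In both cases the new constraint is not implied by those of earlier cuts. By Lemma 2, there are fewer than $2n$ cuts.

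The sets $\mathcal W$ and $T$ change finitely many times. While they are unchanged, each pass of the inner loop certifies a new vertex of a fixed cone. Hence the algorithm terminates.

*Correctness at line 11.* Here $\mathcal P_j=\mathcal U_j\supseteq\mathcal P_j^T$ for all $j\in T$, so these cones cover $\mathbb R^m_+$. Let $x^*\in\Delta_m$ be optimal, with response $r$, and choose $j\in T$ with $x^*\in\mathcal U_j$. The set
$$\{x\in\mathcal U_j\cap\Delta_m:(u_j-u_r)\cdot x=0\}$$
is a face of $\mathcal U_j\cap\Delta_m$ that contains $x^*$, and $r$ is a best response throughout it. Some vertex $v$ of this face satisfies $\ell_r\cdot v\ge\ell_r\cdot x^*$. Since ties favor the leader, $v$ is optimal. This vertex was queried at line 6, so the returned strategy is optimal.

*Correctness at line 15.* Suppose $\mathcal U_j\neq\mathcal P_j$. Then $\operatorname{int}\mathcal U_j\setminus\mathcal P_j$ is a nonempty open cone, so it contains a generic point. This point is interior to some $\mathcal P_k\subseteq\mathcal U_k$ with $k\ne j$, contradicting the stopping condition. Thus all regions are known exactly, and line 15 returns an optimal commitment.

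*Number of samples.* Let $T^*$ be the value of $T$ at the last execution of line 6. Then $|T^*|\le n-1$.

Consider a pass in which line 6 spends a sample on a new vertex $v$. Either the pass ends with a cut, or $v$ is certified. In the latter case, at that moment,
$$v\in\mathcal P_j\subseteq\mathcal P_j^{T^*}\subseteq\mathcal U_j .$$
Since $v$ is extreme in $\mathcal U_j$, it is extreme in $\mathcal P_j^{T^*}$. By Lemma 1, line 6 uses at most $\Phi+2n$ samples.

Each sample at line 8 either lowers $\dim\mathcal W$ or is followed by a cut. Each sample at line 14 is followed by a cut. These two lines therefore use at most $mn+2n$ samples. Line 4 uses at most $n$. By Lemma 3, the total is at most
$$\Phi+5n+mn+2n\cdot m(16L+5)\le\Phi+50mnL.\qquad∎$$

### B.2 Proofs for the subroutines

**Proof of Lemma 3.** By Lemma 6, $q'$ is an anchor of $j$ and $p'\notin\mathcal P_j$. Hence $t^*>0$, and $z$ is a positive vector on the boundary of $\mathcal P_j$. By Lemma 6, exactly one admissible $w$ satisfies $w\cdot z=0$ and $w\cdot q'>0$. For every $k\ne j$, either $w_{jk}\cdot z>0$ or $w_{jk}=w$, and the second case occurs for some $k$.

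By (2), the vector $z\triangleleft d$ is positive. Its response is $j$ if $w\cdot d>0$, and it is not $j$ if $w\cdot d<0$. When $w\cdot d=0$, both conclusions in step 2 are true. So every test is correct.

Step 4 finds $i_0$ with $|w_{i_0}|=1$. Distinct fractions with denominators at most $2^{4L}$ differ by at least $2^{-8L}$, so step 5 recovers $w$ exactly.

By (2), $\hat q$ is generic and $w\cdot\hat q<0$. Thus it is an anchor of some $k\ne j$. Applying (2) again gives $z\in\mathcal P_k$. Hence $w_{jk}\cdot z=0$, and so $w_{jk}=w$. Moreover $w\cdot p'=-t^*\,w\cdot q'<0$, and therefore $w\cdot p<0$.

By Lemma 4, the number of samples is at most
$$m(8L+2)+m+(m-1)+(m-1)(8L+1)+1\le m(16L+5).$$
If $p$ and $q$ have size $O(B)$, every threshold used in the search is a ratio of integers with $O(B)$ bits. The size bounds follow. ∎

**Proof of Lemma 4.** We have
$$t^*=\max_{k\neq j}\frac{-w_{jk}\cdot p'}{w_{jk}\cdot q'}>0,$$
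so $t^*$ is in the list. For $t\ge0$, the response at $p'+tq'$ is $j$ if $t>t^*$, and it is not $j$ if $t<t^*$. Querying midpoints between consecutive list elements therefore implements binary search. The list has at most $2^{m(8L+2)}$ elements.

Next, $t^*$ is a ratio of positive integers bounded by $R:=m2^{4mL}\max\{\|p'\|_\infty,\|q'\|_\infty\}$. With $O(\log R)=O(B)$ samples, bisection of $[0,R]$ finds a closed interval of length less than $R^{-2}$ that contains $t^*$. It contains no other fraction with denominator at most $R$. Continued fractions recover $t^*$ in polynomial time (Schrijver, 1986). ∎

For the next two proofs, let
$$\tau:=2^{20L},\qquad g:=(\tau,\tau^2,\dots,\tau^m),\qquad h:=(\tau^2,\tau^4,\dots,\tau^{2m}).$$
Let $c\ne0$ be a vector whose nonzero entries have absolute values in $[2^{-16L},2]$. Define its *degree* $d$ as the last index with $c_d\neq0$. For $s\ge\tau$,
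$$\Big|\sum_{i<d}c_is^i\Big|\le \frac{2s^d}{s-1}\le\frac{|c_d|s^d}{2}.$$
Taking $s=\tau$ and $s=\tau^2$ gives
$$c\cdot g\ne0\qquad\text{and}\qquad \frac{\tau^d}{3}\le\frac{c\cdot h}{c\cdot g}\le3\tau^d.\tag{3}$$
In particular, $g$ is generic.

**Proof of Lemma 5.** A vertex of $K\cap\Delta_m$ has support of cardinality $\sigma\le\min\{m,2n+1\}\le3\kappa$. It solves a nonsingular $\sigma\times\sigma$ system on that support. Clearing denominators row by row gives integer coefficients bounded by $2^{4\sigma L}$. By Cramer's rule, the vertex has a positive integer multiple with entries at most $\sigma!\,2^{4\sigma^2L}$. Its size is therefore $O(\kappa^2L)$.

If $K$ has nonempty interior, use linear programming to find a vertex of $\{x\ge0:w^i\cdot x\ge1\text{ for all }i\}$. The same argument scales it to an integer vector $x$ of size $O(\kappa^2L)$. By (2) and (3), $x\triangleleft g$ is a generic point of $K$ of size $O(B)$. ∎

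**Proof of Lemma 6.** Put $M:=2^{8mL+2}\|g\|_1\|h\|_1$, and let $p':=Mp+g$ and $q':=Mq+h$. The size bound is immediate, and property 1 follows as in (2).

For property 2, take non-parallel admissible vectors $w,w'$ and define
$$D(x,y):=(w\cdot x)(w'\cdot y)-(w'\cdot x)(w\cdot y).$$
It suffices to show that $D(p',q')\ne0$.

We first show that $D(g,h)\ne0$. If $w$ and $w'$ have different degrees, this follows from (3), since $\tau>9$. If both have degree $d$, replace $w'$ by $w_dw'-w'_dw$. This multiplies $D$ by $w_d\ne0$. The new vector is nonzero, has smaller degree, and satisfies the hypothesis of (3). So the first case applies.

Let $E\le2^{8mL}$ be the product of the least common denominators of $w$ and of $w'$. The integer $E\,D(p',q')$ is congruent modulo $M$ to $E\,D(g,h)$. The latter is a nonzero integer of absolute value less than $M$. Hence $D(p',q')\ne0$. ∎

### B.3 Proofs of the lower bounds

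All instances use the following construction. A *base game* consists of distinct follower's payoff vectors $b_1,\dots,b_{n-1}\in\mathbb Q^m$ whose regions are all full-dimensional. Let $F(x):=\max_{j<n}b_j\cdot x$.

For a vertex $v$ of one of these regions, let $J$ be the set of best responses at $v$, and let $I:=\{i:v_i=0\}$. Define
$$b^v:=\frac1{|J|}\sum_{j\in J}b_j-\sum_{i\in I}e_i .\tag{4}$$
For $x\ge0$,
$$F(x)-b^v\cdot x=\frac1{|J|}\sum_{j\in J}\big(F(x)-b_j\cdot x\big)+\sum_{i\in I}x_i\ge0 .$$
Equality holds exactly when $x$ satisfies with equality all constraints that are tight at $v$, that is, when $x$ is on the ray through $v$. In particular, $b^v$ differs from every $b_j$.

Let $G_v$ be the game obtained by adding action $n$ with payoff vector $b^v$. The leader receives $1$ if the follower plays $n$, and $0$ otherwise. Remaining ties go to the smallest index. We map the follower's payoffs into $[0,1]$ by a common increasing affine function.

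In $G_v$, the unique optimal commitment is $v$, and the oracle agrees with that of the base game at every other strategy. Fix the random bits of an algorithm and run it on the base game, stopping it if it requests more than $N$ samples. List its queries and its output, which gives at most $N+1$ strategies. Then:

> $(\ast)$ With these random bits, the algorithm succeeds on $G_v$ within $N$ samples only if $v$ is in the list.

If the base game has $V$ vertices, averaging over a uniformly random $v$ gives $1-\zeta\le(N+1)/V$. Thus
$$N\ge(1-\zeta)V-1.\tag{5}$$

**Proof of Theorem 2.** Let $(b_j)_i:=(-1)^i/(i+j-1)$ for $i\in[m]$ and $j\in[n-1]$. Put $\omega(t):=\prod_{i=1}^m(t+i-1)$, and associate with $(x,z)\in\mathbb R^{m+1}$ the polynomial
$$f(t):=\omega(t)\left(z-\sum_{i=1}^m\frac{(-1)^ix_i}{t+i-1}\right).$$
By partial fractions, this is a linear bijection onto the polynomials of degree at most $m$. For $i\in[m]$ and $j\in[n-1]$,
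$$f(1-i)=(i-1)!\,(m-i)!\;x_i,\qquad f(j)=\omega(j)\,(z-b_j\cdot x),$$
and $\omega(j)>0$.

Hence the cone $E:=\{(x,z):x\ge0,\ z\ge F(x)\}$ is isomorphic to the cone of polynomials that are nonnegative at the $m+n-1$ integers $1-m,\dots,n-1$. This is the cone of valid inequalities of a cyclic polytope. It has $\Phi+1$ extreme rays, and each of the integers defines one of its facets.

The facet $z=b_j\cdot x$ of $E$ projects isomorphically onto the region of $j$, so this region is full-dimensional. One extreme ray of $E$ is spanned by $(0,1)$. All the others satisfy $z=F(x)$, and they project to distinct vertices of regions. The base game therefore has $\Phi$ vertices.

A nonzero $f$ has at most $m$ roots, so $|J|\le\min\{m,n-1\}\le\kappa$ in (4). All payoffs lie in $[-2,1]$. After the map $b\mapsto(b+2)/3$, their denominators are at most $3\kappa(m+n)^\kappa$. Their bit-complexity is thus at most
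$$2\log\big(6\kappa(m+n)^\kappa\big)\le4\kappa\log(m+n).$$
Now apply (5). ∎

**Proof of Theorem 3.** Let $H:=2^{\lfloor L/4\rfloor}$ and $d:=(m-1)(n-2)$. For $j\in[n-2]$ and $i\in[m-1]$, draw $\theta_{ji}$ independently and uniformly from $\{(j-1)H+1,\dots,jH\}$. Define
$$b_1:=0,\qquad b_{j+1}:=b_j+e_m-\sum_{i<m}\theta_{ji}e_i .$$

Fix a strategy $x$, and put $s:=\sum_{i<m}x_i$ and $\delta_j:=(b_{j+1}-b_j)\cdot x$. If $s=0$, the response in the base game is $n-1$. If $s>0$, then $\delta_j$ is strictly decreasing in $j$, and the response is $1+|\{j:\delta_j>0\}|$. In particular, all regions are full-dimensional.

Whether $\delta_j>0$ can depend on $\theta$ only if $(j-1)Hs<x_m\le jHs$. This holds for at most one $j$. So, as $\theta$ varies, each query has at most two possible answers.

The $d$ points $v^{ji}:=e_i+\theta_{ji}e_m$ are vertices, with $J=\{j,j+1\}$. All payoffs of $G_{v^{ji}}$ are multiples of $1/2$ in $[-n^2H,n^2H]$. After rescaling to $[0,1]$, they have denominator $4n^2H$. Their bit-complexity is at most $6+4\log n+L/2\le L$.

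Choose $(j,i)$ uniformly and fix the algorithm's random bits. Its runs on the base games form a binary tree with at most $2^N$ leaves, and each leaf has a list of at most $N+1$ strategies. Call $\theta$ *exposed* if the list at its leaf contains at least $d/4$ of the points $v^{ji}$.

The strategy $v^{ji}$ determines $i$ and $\theta_{ji}$, and hence also $j$. An exposed $\theta$ is therefore specified by its leaf, a sublist, and at most $3d/4$ remaining entries. So the fraction of exposed $\theta$ is at most $2^{2N+1}H^{-d/4}$. By $(\ast)$,
$$\tfrac12\le\Pr[\text{success}]\le\tfrac14+2^{2N+1}H^{-d/4}.$$
This gives $2N+3\ge(d/4)\log H$, which is the claim. ∎

**Proof of Theorem 4.** Put $a:=\lfloor m/2\rfloor$, $c:=n-1$ and $\mu:=\min\{a,c\}$. Fix an integer $\beta\ge2$ with $\log(e(2\beta+1))\le\epsilon\beta$. If $\mu<2\beta$, then $\kappa\le4\beta$, and Theorem 2 applies with $C=16\beta$.

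Otherwise let $r:=\lfloor\mu/\beta\rfloor$, so that $\beta\le\mu/r<2\beta$. Write $a+c=N_1+\dots+N_r$, with parts differing by at most one. By Vandermonde's identity,
$$\binom{a+c}{a}=\sum_{a_1+\dots+a_r=a}\ \prod_{s=1}^r\binom{N_s}{a_s}.$$
The number of nonzero terms is at most
$$\binom{\mu+r}{r}\le\big(e(2\beta+1)\big)^{\mu/\beta}\le2^{\epsilon\mu}\le\binom{a+c}{a}^{\epsilon}.$$
So a largest term is at least $\binom{a+c}{a}^{1-\epsilon}\ge(\Phi/2)^{1-\epsilon}$.

Fix such a term and put $c_s:=N_s-a_s$. If $a_s\ge a_{s'}+2$, then $c_{s'}\ge c_s+1$. Moving one unit from $a_s$ to $a_{s'}$ would multiply the term by
$$\frac{a_s}{a_{s'}+1}\cdot\frac{c_{s'}}{c_s+1}>1 .$$
Hence the $a_s$ differ by at most one, and by symmetry so do the $c_s$. In particular, $\beta\le\min\{a_s,c_s\}\le2\beta$.

Build a block-diagonal base game. Block $s$ has $2a_s$ leader's actions and $c_s$ follower's actions, and the first block has one more leader's action if $m$ is odd. Each block carries the signed Hilbert payoffs increased by $2$. All other payoffs are zero.

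The polytope $Q$ from the proof of Lemma 1 is the product of the polytopes of the blocks. So all regions are full-dimensional. By the proof of Theorem 2, the $s$-th factor has more than $\binom{N_s}{a_s}$ vertices. The base game therefore has at least $(\Phi/2)^{1-\epsilon}$ vertices.

At any vertex, each block contains at most $\min\{2a_s+1,c_s\}\le4\beta+1$ best responses. Each coordinate of (4) involves only one block, so its denominator is at most $n(m+n)^{4\beta+1}$. All payoffs lie in $[-1,3]$. After rescaling, their bit-complexity is $O(\beta\log(m+n))$. Now apply (5). ∎

## C On the Running Time of Algorithm 1

**Theorem 5.** *With bisection in place of list search, Algorithm 1 uses $\Phi+O\big(n(m+\kappa^2)L\big)$ samples. Its running time is polynomial in $\Phi$, $L$ and the encoding length of the leader's payoffs. In particular, if $m$ or $n$ is fixed, it runs in polynomial time and uses $\Phi+O(mnL)$ samples.*

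**Proof.** Both searches return the same $t^*$. By Lemma 4, each of the fewer than $2n$ cuts now costs $O(B)$ samples. This gives the sample bound.

The space $\mathcal W$ is described by $O(mn)$ equations with coefficients of polynomial length, so it can be handled by Gaussian elimination. It changes $O(mn)$ times. Lines 3, 12, 13 and 15 require only linear programming.

It remains to enumerate the vertices of $\mathcal U_j$ in Phase I. Start from $\Delta_m$ and add the inequalities one at a time. Every intermediate polytope is a cross-section of some $\mathcal P_j^S$ with $S\subseteq T$, so it has at most $\Phi$ vertices by Lemma 1. Each new vertex is the intersection of the new hyperplane with a segment between two old vertices. A rank test identifies which of these intersections are vertices. Since $m,n\le\Phi$, all these operations take the stated time. ∎

## D Extension to the Case with Equivalent Follower's Actions

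Actions $j\neq k$ are *equivalent* if $u_j=u_k$. As in the corresponding extension of Bacchiocchi et al. (2025), we separate such actions by the leader's preferences, and we let $L$ also bound the leader's payoffs. We assume that no two actions have identical payoffs for both players.

**Theorem 6.** *In this setting, a deterministic algorithm learns an optimal commitment with $O(\Phi+mnL)$ samples.*

**Proof.** For equivalent $j,k$, let $w_{jk}$ be the normalization of $\ell_j-\ell_k$. Let $\widetilde{\mathcal P}_j^T$ and $\widetilde{\mathcal P}_j$ be the cones defined by the inequalities $w_{jk}\cdot x\ge0$.

Response $j$ implies membership in $\widetilde{\mathcal P}_j$, and every interior point of $\widetilde{\mathcal P}_j$ has response $j$. Therefore Lemmas 3 and 4 hold for these cones. In all cases $u_j-u_k\in\mathbb Rw_{jk}$.

Lemma 1 also holds for the cones $\widetilde{\mathcal P}_j^T$, provided each $j\in T$ has an anchor. To see this, apply it to the payoffs $u_j+\eta\ell_j$ and let $\eta\downarrow0$. The normalized constraints converge to $w_{jk}$, and the limiting systems are strictly feasible. So the cross-sections with $\Delta_m$ converge in Hausdorff distance, and every vertex of a limit is a limit of vertices.

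We modify Algorithm 1 in four ways.

1. The cone $\mathcal U_j$ uses only the inequalities returned by calls $\texttt{Cut}(j,\cdot)$.
2. Line 3 takes the stored anchor of an action in $T\setminus\mathcal C$, or $g$ at the start.
3. Line 7 is used only if $v$ has previously passed the test of line 8, for some action.
4. $\texttt{Cut}(j,p)$ tries predicted hyperplanes before calling Algorithm 2, as follows.

Compute $(p',q')=\texttt{Perturb}(p,q_j)$. For each $k\ne j$, *predict* the normalization of $\ell_j-\ell_k$ if $\mathcal W_{jk}=\{0\}$. If $\mathcal W_{jk}$ is a line with an admissible generator, predict that generator.

Let $t$ be the largest positive number for which $p'+tq'$ is orthogonal to a predicted vector, and let $z$ be an integer vector on that ray. By (2) and Lemma 6, querying $z\triangleleft q'$ and $z\triangleleft(-q')$ distinguishes the following cases.

- **$t=t^*$.** The first answer is $j$ and the second is not. We have found the hyperplane, the neighboring action and its anchor, and we return them. The space $\mathcal W$ is left unchanged.
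- **$t>t^*$.** Both answers are $j$. The prediction, made for some $k$, is not $\pm w_{jk}$. This is possible only if $\mathcal W_{jk}$ is a line and $u_j=u_k$. Impose $y_j=y_k$ and repeat. This lowers $\dim\mathcal W$, so it happens at most $mn$ times overall.
- **$t<t^*$, or no such $t$ exists.** Run Algorithm 2 and update $\mathcal W$ as before. Neither $w_{jk}$ nor $-w_{jk}$ was predicted for the returned $k$, so $\mathcal W_{jk}\not\subseteq\mathbb Rw_{jk}$ before the update. By Lemma 2, this happens fewer than $2n$ times overall.

Each cut returns a new ordered pair $(j,k)$ whose regions share an $(m-2)$-dimensional piece of boundary in $\Delta_m$. For $m\le3$, planarity bounds the number of such pairs by $6n$. For $m\ge4$, their number is at most $n^2\le2\Phi$. Thus all cuts together cost $O(\Phi+mnL)$ samples.

Let $T^*$ be as in the proof of Theorem 1. A vertex that passes line 8 is a vertex of $\widetilde{\mathcal P}_j^{T^*}$, so at most $\Phi$ distinct vertices pass it. Every repeated pass lowers $\dim\mathcal W$. Every other sample at lines 6, 8 and 14 is charged to a cut. The total is $O(\Phi+mnL)$.

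Finally, a closed action satisfies $\widetilde{\mathcal P}_j^T\subseteq\mathcal U_j\subseteq\mathcal P_j$. At line 11 the cones $\mathcal U_j$ therefore cover $\mathbb R^m_+$, and the face argument of Theorem 1 applies unchanged. Phase II ends with $\mathcal U_j=\widetilde{\mathcal P}_j$ for every $j$. An optimal commitment with response $r$ lies in $\widetilde{\mathcal P}_r$, so line 15 is also correct. ∎

The instances of Section 5 have leader's payoffs in $\{0,1\}$. Theorem 6 is therefore optimal, up to an absolute constant, throughout the range of the Corollary.
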